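\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}
\newtheorem{theorem}{\sc Theorem}
\newtheorem{lemma}{\sc Lemma}
\newtheorem{proposition}{\sc Proposition}
\newtheorem{definition}{\sc Definition}
\newtheorem*{iia}{\sc Independence of Irrelevant Alternatives (IIA)}
\newcommand{\one}{\mathbf 1}
\newcommand{\R}{\mathbb R}
\newcommand{\KL}{\mathrm{KL}}

\title{\bf Prior-Invariant Costs and Sequential Learning}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We ask which costs of information can be both independent of the prior and immune to sequential learning. We show that the Minimal Likelihood Ratio cost of Bloedel and Zhong (2025) is the only one, up to scale. If immunity is required at a single prior, Independence of Irrelevant Alternatives for menus selects a unique cost: the Hellinger cost whose exponents equal that prior. If only the underlying technology is independent of the prior, the same axiom selects the sums of Wald costs over disjoint pairs of states. No continuity or differentiability is assumed. We also show that a smooth $f$-information cost is immune to sequential learning only when it is uniformly posterior separable.
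\end{abstract}

\section{Introduction}

A decision maker (DM) can usually buy information in stages, letting early results guide later purchases. The price of a stage, such as the cost of a sample, often has nothing to do with her beliefs. These observations suggest two requirements on a cost of information. The cost is \emph{prior invariant} if it depends on the experiment alone. It is \emph{sequential learning-proof} (SLP) if no multi-stage plan produces an experiment more cheaply than buying it outright. The requirements pull against each other, because the expected cost of a plan depends on the prior.

Bloedel and Zhong (2025) describe this tension as a trilemma among prior invariance, SLP, and constant marginal cost. For two of the three pairs, the costs satisfying both properties have been classified. For prior invariance and SLP, they give one example, the \emph{Minimal Likelihood Ratio} (MLR) cost
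\[
C(\sigma)=1-\sum_{s\in\sigma}\min_i s_i,
\]
where $s_i$ is the probability of signal $s$ in state $i$. To our knowledge, it has remained open which other costs have both properties.

In this paper, we show that there are none, apart from multiples of MLR. We then study the two natural ways of relaxing the requirements. The first is to ask for immunity to sequential learning only at the DM's actual prior $p$. Many costs then qualify, but only the multiples of
\[
C(\sigma)=1-\sum_{s\in\sigma}\prod_i s_i^{p_i}
\]
induce a preference over menus that satisfies \emph{Independence of Irrelevant Alternatives} (IIA). Thus, at a fixed prior and with any number of states, there is a cost that is smooth, posterior separable, prior invariant and learning-proof, and it is unique up to scale.

The second relaxation is to impose prior invariance on the technology, and to study the indirect cost that results from using it optimally. We show that this indirect cost is always the maximum of the uniformly posterior-separable costs lying below the technology. It satisfies IIA exactly when it is a sum of Wald costs over disjoint pairs of states. Bloedel and Zhong obtained the two-state Wald cost under smoothness and strict positivity assumptions. We drop both, and find the additional solutions that appear.

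Our method comes from de Oliveira and Mensch (2025). They recover a cost from the menus that add nothing to a safe act, and observe that IIA makes these menus closed under unions. This yields posterior separability and a unique supporting hyperplane at the prior. We combine their construction with the inequalities that sequential learning imposes across priors. The same method answers, for smooth transformations, a question that Bloedel, Denti and Pomatto (2025) list as open: how $f$-information costs relate to SLP costs.

\section{Model}

The states are $\Omega=\{1,\dots,n\}$, with $n\ge2$. Let $X=\R^n_{++}$ and $|x|=\sum_i x_i$. Products and quotients of vectors are taken coordinatewise, and $\one=(1,\dots,1)$. Let $\Delta$ be the probability simplex. A \emph{prior} is an element of $\Delta^\circ=\Delta\cap X$. ``Homogeneous'' means positively homogeneous of degree one, and ``sublinear'' means finite, convex and homogeneous.

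\subsection{Experiments and costs}

An \emph{experiment} $\sigma$ is a finite list of \emph{signals} $s\in X$ that sum to $\one$. We write $\sigma_i$ for its signal distribution in state $i$. Under prior $p$, signal $s$ has probability $|ps|$ and leads to the posterior $ps/|ps|$. An experiment is \emph{uninformative} if all its signals are multiples of $\one$. We write $\sigma\succeq\tau$ if $\tau$ is a garbling of $\sigma$, that is, $t^l=\sum_k g_{kl}s^k$ for a stochastic matrix $g$. In that case $\sum_s h(xs)\ge\sum_t h(xt)$ for every sublinear $h$.

A \emph{cost} is a function $G(\sigma,p)\in[0,\infty)$ that vanishes on uninformative experiments. We extend it homogeneously from priors to all $x\in X$. It is \emph{prior invariant} if $G(\sigma,x)=|x|C(\sigma)$, and we then denote it by $C$.\footnote{This is the terminology of Bloedel and Zhong (2025). De Oliveira and Mensch (2025) use the same words for a different property.}

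\subsection{Sequential learning}

Running $\sigma$, and then $\tau_s$ after each signal $s$, gives the experiment $\sigma*\tau$ whose signals are the products $st$, for $s\in\sigma$ and $t\in\tau_s$.

\begin{definition}
A cost $G$ is \emph{sequential learning-proof (SLP)} if, for all $x$,
\begin{align}
G(\tau,x)&\le G(\sigma,x)\quad\text{whenever }\sigma\succeq\tau,\tag{M}\\
G(\sigma*\tau,x)&\le G(\sigma,x)+\sum_{s\in\sigma}G(\tau_s,xs).\tag{S}
\end{align}
\end{definition}

For $\theta\in(0,1)$, let $\theta\sigma\oplus(1-\theta)\tau$ be the experiment with signals $\theta s$ and $(1-\theta)t$. As Bloedel and Zhong observe, every SLP cost satisfies
\begin{align}
G(\theta\sigma\oplus(1-\theta)\tau,x)&\le\theta G(\sigma,x)+(1-\theta)G(\tau,x),\label{mix}\\
G(\theta\sigma\oplus(1-\theta)\one,x)&=\theta G(\sigma,x).\label{dil}
\end{align}
Inequality \eqref{mix} is (S) with an uninformative first stage, and it gives $\le$ in \eqref{dil}. For $\ge$, run the diluted experiment, run $\sigma$ after the signal $(1-\theta)\one$, and apply (M) and (S).

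Now let $C$ be prior invariant. A \emph{plan} is a finite rooted tree in which each non-terminal node $v$ carries an experiment $\sigma_v$, with one outgoing edge per signal. Let $r_v$ be the product of the signals on the path to $v$. The plan's \emph{outcome} is the list of the $r_v$ at terminal nodes. Its expected cost is $\sum_v|xr_v|C(\sigma_v)$, summed over non-terminal nodes. The \emph{indirect cost} $\Phi C(\sigma,x)$ is the infimum of the expected cost over plans whose outcome is $\succeq\sigma$. We call $C$ \emph{learning-proof at} $p$ if $\Phi C(\cdot,p)=C$.

\subsection{Posterior-separable cost}

For a homogeneous function $H:X\to\R$, let
\[
c_H(\sigma,x)=\sum_{s\in\sigma}H(xs)-H(x).
\]
A cost $G$ is \emph{uniformly posterior separable} (UPS) if $G=c_H$ for some sublinear $H$. Such a cost is SLP, with equality in (S).

\begin{definition}
$G$ is \emph{smoothly posterior separable at} $p$ if $G(\cdot,p)=c_h(\cdot,p)$ for a sublinear $h$ that is differentiable at $p$.
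\end{definition}

Adding a linear function to $h$ does not change $c_h$. We may therefore \emph{normalize} $h$ so that $h\ge0$, $h(p)=0$ and $\nabla h(p)=0$.

\subsection{Irrelevant menus}

An \emph{act} is a vector $f\in\R^n$, and a \emph{menu} is a finite nonempty set of acts. Let $\phi_F(x)=\max_{f\in F}f\cdot x$. Under the cost $G$, the value of $F$ is
\[
V_F(x)=\sup_\sigma\Big\{\sum_{s\in\sigma}\phi_F(xs)-G(\sigma,x)\Big\}.
\]
A menu $F$ is \emph{irrelevant at} $p$ if $0\in F$ and $V_F(p)=0$. De Oliveira and Mensch use their Ignorance Equivalence axiom to show that such menus determine the cost. For SLP costs, no axiom is needed.

\begin{proposition}\label{menus}
If $G$ is SLP, then for every $\sigma$ and $p$,
\[
G(\sigma,p)=\max\Big\{\sum_{s\in\sigma}\phi_F(ps):F\text{ is irrelevant at }p\Big\}.
\]
\end{proposition}
\begin{proof}
See Appendix A.1.
\end{proof}

This leads to a formula for the indirect cost of any prior-invariant technology.

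\begin{proposition}\label{dual}
Let $C$ be prior invariant.
\begin{enumerate}
\item $\Phi C$ is concave in $x$ and is the largest SLP cost below $C$.
\item If $W$ is homogeneous, $c_W\le C$, and $\phi\le W$ is sublinear, then $\Phi C(\sigma,x)\ge\sum_s\phi(xs)-W(x)$.
\item $\Phi C(\sigma,x)=\max\{c_H(\sigma,x):H\text{ sublinear},\ c_H\le C\}$.
\end{enumerate}
\end{proposition}
\begin{proof}
See Appendix A.2.
\end{proof}

By part 1, $C$ is SLP if and only if it is learning-proof at every prior.

\subsection{Hellinger costs}

For $\alpha\in\Delta$, write $x^\alpha=\prod_i x_i^{\alpha_i}$. For a nonempty closed convex set $A\subseteq\Delta$, define
\[
M_A(x)=\min_{\alpha\in A}x^\alpha,\qquad C_A(\sigma)=1-\sum_{s\in\sigma}M_A(s).
\]
The function $M_A$ is concave and homogeneous, with $M_A(\one)=1$, so $C_A$ is a prior-invariant cost. Since $M_\Delta(x)=\min_i x_i$, the cost $C_\Delta$ is the MLR cost. At the other extreme, $C_p:=C_{\{p\}}$ is one minus the Hellinger transform of the experiment at $p$.

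\section{Main Theorem}

\subsection{Axiom}

We use one of the two axioms of de Oliveira and Mensch (2025), which they trace to de Oliveira (2014). It is imposed on a cost at a given prior $p$.

\begin{iia}
If $F\cap F'\neq\emptyset$ and $V_F(p)=V_{F\cap F'}(p)=V_{F'}(p)$, then $V_{F\cup F'}(p)=V_F(p)$.
\end{iia}

In words, two sets of options that are each worthless as additions to a menu are also worthless when added together.

\subsection{Main theorem}

\begin{theorem}\label{main}
Let $C$ be a prior-invariant cost that is not identically zero.
\begin{itemize}
\item[(a)] $C$ is SLP if and only if $C=\kappa C_\Delta$ for some $\kappa>0$.
\item[(b)] For each prior $p$, the following statements are equivalent:
\begin{enumerate}
\item $C$ is learning-proof at $p$ and satisfies IIA at $p$;
\item $C$ is learning-proof at $p$ and smoothly posterior separable at $p$;
\item $C=\kappa C_p$ for some $\kappa>0$.
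\end{enumerate}
\end{itemize}
\end{theorem}

\subsection{Example}

Take two states and $C(\sigma)=1-\sum_s\sqrt{s_1s_2}$, the Hellinger cost of the uniform prior. The experiment $\sigma$ with signals $s=(\frac45,\frac15)$ and $s'=(\frac15,\frac45)$ costs $\frac15$. Consider the plan that runs $\sigma$, and runs it once more after $s'$. Its outcome has signals $(\frac45,\frac15)$, $(\frac4{25},\frac4{25})$ and $(\frac1{25},\frac{16}{25})$. The two ways of obtaining this outcome cost
\[
\underbrace{\tfrac15\big(1+\sqrt{s_1's_2'}\,\big)}_{\text{outright}}=0.28
\qquad\text{and}\qquad
\underbrace{\tfrac15\big(1+p\cdot s'\big)}_{\text{in stages}}.
\]
At the uniform prior, the plan costs $0.3$. It saves nothing, because an arithmetic mean is at least the geometric mean with the same weights. At $p=(0.9,0.1)$, it costs $0.252$, so $C$ is not learning-proof there. To withstand every prior, a cost must weight the second stage by no more than the smallest of these arithmetic means, $\min_i s_i'$. This is what leads to MLR.

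\section{Proof}

Section 4.1 proves necessity in (a), by a direct argument. Sections 4.2 and 4.3 prove that (1) implies (2) and that (2) implies (3) in (b). Section 4.4 shows that the proposed costs are learning-proof, which completes (a). Section 4.5 verifies IIA, which completes (b).

\subsection{Sequential learning-proofness implies the MLR form}

Let $C$ be SLP. Write $\underline s=\min_i s_i$ and $m(\sigma)=\sum_s\underline s$. Suppose that $\rho'$ is obtained from an experiment $\rho$ by running $\tau$ after one signal $s$, and stopping otherwise. By (S), $C(\rho')\le C(\rho)+(p\cdot s)C(\tau)$ for every prior $p$. The three costs do not depend on $p$, so
\[
C(\rho')\le C(\rho)+\underline s\,C(\tau).
\]
Start from $\sigma$ and apply this inequality once for each of its signals, in turn. The final experiment runs $\tau$ after every signal of $\sigma$, so it is $\succeq\tau$. By (M), $C(\tau)\le C(\sigma)+m(\sigma)C(\tau)$. That is,
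\begin{equation}\label{key}
C_\Delta(\sigma)\,C(\tau)\le C(\sigma)\qquad\text{for all }\sigma,\tau.
\end{equation}
Since $C_\Delta(\sigma)>0$ for informative $\sigma$, the number $\kappa=\sup_\tau C(\tau)$ is finite. Moreover, \eqref{key} gives $C\ge\kappa C_\Delta$.

For the opposite inequality, fix $\sigma$, write $m=m(\sigma)$, and let $\theta\in(0,1)$. The vectors $(s-\theta\underline s\one)/(1-\theta m)$, for $s\in\sigma$, form an experiment $\tau$. The experiment $\sigma$ is a garbling of $(1-\theta m)\tau\oplus\theta m\one$. By (M) and \eqref{dil}, $C(\sigma)\le(1-\theta m)\kappa$. Letting $\theta\to1$ gives $C\le\kappa C_\Delta$. \hfill$\square$

\subsection{IIA implies smooth posterior separability}

The next lemma adapts the construction of de Oliveira and Mensch to our domain. Applied to $G=\Phi C$, it shows that (1) implies (2).

\begin{lemma}\label{iialem}
If $G$ is SLP and satisfies IIA at $p$, then it is smoothly posterior separable at $p$.
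\end{lemma}
\begin{proof}
Let $\mathcal H$ be the set of acts $f$ for which $\{0,f\}$ is irrelevant at $p$. Every irrelevant menu is contained in $\mathcal H$. Conversely, by IIA and induction on its size, every menu $F$ with $0\in F\subseteq\mathcal H$ is irrelevant. Let $h(x)=\sup_{f\in\mathcal H}f\cdot x$. Proposition \ref{menus} then gives
\[
G(\sigma,p)=\sum_{s\in\sigma}h(ps).
\]
Every $x\in X$ is a multiple of $ps$ for a signal $s$ of some experiment. Hence $h$ is finite and sublinear, with $h\ge0$ and $h(p)=0$.

Let $\xi\in\partial h(p)$, so that $\xi\cdot p=0$ and $\xi\cdot x\le h(x)$ on $X$. For $f\in\mathcal H$,
\[
\max\{0,(f-\xi)\cdot x\}\le h(x)-\xi\cdot x.
\]
Evaluating at $x=ps$ and summing over the signals of any experiment shows that $f-\xi\in\mathcal H$. Taking the supremum over $f$ gives $h(x)-\xi\cdot x\le h(x)$ for all $x$, so $\xi\ge0$. As $\xi\cdot p=0$, we get $\xi=0$. Thus $\partial h(p)$ is a singleton, and $h$ is differentiable at $p$.
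\end{proof}

\subsection{Smooth posterior separability implies the Hellinger form}

We first show that a representation at one prior bounds the cost at all others.

\begin{lemma}\label{spread}
If $G$ is SLP and $G(\cdot,p)=c_h(\cdot,p)$ for a sublinear $h$, then $c_h\le G$.
\end{lemma}
\begin{proof}
Fix $\tau$ and $y$. By homogeneity, we may assume that $p-y\in X$. Run the experiment $(y/p,\one-y/p)$, and then $\tau$ after the first signal. Inequality (S) at $p$ reduces to $\sum_t h(yt)\le h(y)+G(\tau,y)$.
\end{proof}

Assume (2), with $h$ normalized. Applying Lemma \ref{spread} to $G=\Phi C\le C$ gives, for every experiment $\tau$,
\begin{equation}\label{touch}
\sum_{t\in\tau}h(yt)\le h(y)+|y|\,C(\tau)\qquad\text{for all }y\in X,
\end{equation}
with equality at $y=p$. The left side is convex in $y$. The right side is differentiable at $p$, with gradient $C(\tau)\one$. Hence the left side has exactly one subgradient at $p$, namely $C(\tau)\one$. The subdifferential of a sum of finite convex functions is the sum of their subdifferentials, so every summand is differentiable at $p$. Since $\tau$ is arbitrary, $h$ is differentiable on $X$, and therefore $C^1$.

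Put $g(t)=h(pt)$, so that $C(\tau)=\sum_t g(t)$. Equality of the gradients in \eqref{touch} says that
\[
\sum_{t\in\tau}\ell_i(t)=0\quad\text{for all }\tau\text{ and }i,\qquad\text{where }\ell_i(t)=t_i\,\partial_ig(t)-p_i\,g(t).
\]
Comparing the experiments $(t,t',\one-t-t')$ and $(t+t',\one-t-t')$ shows that $\ell_i$ is additive on small vectors. It is also homogeneous and continuous, so it is linear: $\ell_i(t)=\sum_j a_{ij}t_j$.

For $z\in\R^n$, let $u(z)=g(e^z)e^{-p\cdot z}$. Then
\[
\partial_iu(z)=\sum_j a_{ij}\,e^{z_j-p\cdot z},
\]
so $u$ is smooth. The $n$ exponentials on the right are linearly independent. Symmetry of the second derivatives therefore gives $a_{ij}(\delta_{jk}-p_k)=a_{kj}(\delta_{ji}-p_i)$ for all $i,j,k$. Taking $k=j$ yields $a_{ij}=b_j(\delta_{ij}-p_i)$, where $b_j=a_{jj}/(1-p_j)$. Integrating,
\[
u(z)=\sum_j b_je^{z_j-p\cdot z}-\kappa,\qquad\text{that is,}\qquad g(t)=b\cdot t-\kappa t^p,
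\]
for a constant $\kappa$. Since $g(\one)=0$, we have $b\cdot\one=\kappa$, and so $C=\kappa C_p$. Finally, $\kappa>0$ because $C$ is nonnegative and nonzero. \hfill$\square$

\subsection{Hellinger costs are learning-proof}

\begin{lemma}\label{hell}
$C_A$ is learning-proof at every prior $p\in A$.
\end{lemma}
\begin{proof}
By definition, $M_A(xy)\ge M_A(x)M_A(y)$. By the inequality of arithmetic and geometric means, $M_A(x/p)\le(x/p)^p\le|x|$. The sublinear function $H(x)=-M_A(x/p)$ therefore satisfies
\[
c_H(\sigma,x)=M_A(x/p)-\sum_sM_A(xs/p)\le M_A(x/p)\,C_A(\sigma)\le|x|\,C_A(\sigma),
\]
with equality at $x=p$. Now apply part 3 of Proposition \ref{dual}.
\end{proof}

The case $A=\Delta$ gives sufficiency in (a), which is due to Bloedel and Zhong. The case $A=\{p\}$ gives the first half of the implication from (3) to (1).

\subsection{The Hellinger form implies IIA}

For sublinear $h$, let $K_h=\{\xi:\xi\cdot x\le h(x)\text{ for all }x\}$. Call a set \emph{strictly convex} if it is convex and contains the midpoint of any two of its distinct points in its interior. The next lemma is the unique hyperplane argument of de Oliveira and Mensch.

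\begin{lemma}\label{uhp}
Suppose that $G(\cdot,p)=c_h(\cdot,p)$ with $h$ sublinear, and that $K_h$ is a product of strictly convex sets over the blocks of a partition of $\Omega$. Then IIA holds at $p$.
\end{lemma}
\begin{proof}
The number $V_F(p)-h(p)$ is the value at $p$ of the least concave homogeneous majorant of $\phi_F-h$. This majorant is finite on $X$, so it has a supergradient at $p$. Thus
\[
V_F(p)=h(p)+\min\{\lambda\cdot p:f-\lambda\in K_h\text{ for all }f\in F\}.
\]
The minimizer is unique. Indeed, if two minimizers differed on some block, their midpoint could be lowered slightly on that block and remain feasible.

Suppose that $F$, $F'$ and $F\cap F'$ have the same value. The minimizers for $F$ and $F'$ are then both minimizers for $F\cap F'$, so they coincide. This common vector is feasible for $F\cup F'$, which gives $V_{F\cup F'}(p)\le V_F(p)$. The reverse inequality always holds.
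\end{proof}

For $\kappa C_p$, take $h(x)=-\kappa(x/p)^p$. The inequality of arithmetic and geometric means gives $K_h=\{-w:w\in X,\ w^p\ge\kappa\}$. This set is strictly convex, because $\sum_ip_i\log w_i$ is strictly concave. So (3) implies (1), and Theorem \ref{main} is proved. \hfill$\square$

\section{Discussion of Main Theorem}

The two parts of Theorem \ref{main} describe the ends of a spectrum. For a prior-invariant $C$, let $L(C)$ be the set of priors at which it is learning-proof.

\begin{proposition}
$L(C)$ is convex and relatively closed in $\Delta^\circ$. Conversely, if $A\subseteq\Delta$ is closed, convex and meets $\Delta^\circ$, then $L(C_A)=A\cap\Delta^\circ$.
\end{proposition}
\begin{proof}
$L(C)$ is the intersection over $\sigma$ of the sets $\{p:\Phi C(\sigma,p)\ge C(\sigma)\}$. Each is a superlevel set of a finite concave function, which proves the first claim.

Lemma \ref{hell} gives $A\cap\Delta^\circ\subseteq L(C_A)$. If $p\in L(C_A)$, then Lemma \ref{spread}, with $h(x)=-M_A(x/p)$, gives
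\[
M_A(y)-\sum_{t\in\tau}M_A(yt)\le(p\cdot y)\,C_A(\tau)\le p\cdot y.
\]
Let the $n$ signals of $\tau$ approach the coordinate vectors. The sum tends to zero because $A$ meets $\Delta^\circ$, so $M_A(y)\le p\cdot y$. Putting $y=e^{\epsilon z}$ and letting $\epsilon\downarrow0$ gives $\min_{\alpha\in A}\alpha\cdot z\le p\cdot z$ for all $z$. By separation, $p\in A$.
\end{proof}

IIA therefore cannot be dropped from part (b), since every $C_A$ with $p\in A$ is learning-proof at $p$. The proposition and part (b) also show what it takes to be robust to the prior. A nonzero prior-invariant cost that is learning-proof at two priors violates IIA at both.

The restriction to finitely many signals does not affect Theorem \ref{main}(a). Consider any experiment whose posteriors lie in a compact subset of $\Delta^\circ$. Pooling the posteriors within small cells gives a less informative experiment with finitely many signals. Splitting them among the vertices of a fine triangulation gives a more informative one. The values of $C_\Delta$ at these two experiments converge to the same limit as the mesh shrinks. So a Blackwell-monotone cost that equals $\kappa C_\Delta$ on our domain equals it on all experiments with bounded likelihood ratios. If the cost is lower-semicontinuous, the formula extends to the remaining experiments, which are limits of their bounded garblings.

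\section{Uniformly Posterior-Separable Costs}

We now turn to costs that may depend on the prior. Following Bloedel, Denti and Pomatto (2025), for a convex $f:X\to(-\infty,\infty]$ with $f(\one)=0$, define the \emph{$f$-information} of $\sigma=(s^1,\dots,s^m)$ by
\[
I_f(\sigma)=\inf_\alpha\sum_k\alpha_k\,f(s^k/\alpha_k).
\]
Here $\alpha$ ranges over strictly positive probability vectors. Those authors note that UPS costs are both $f$-informations and SLP, and ask how the two classes are related. For smooth $f$, the overlap contains nothing else.

\begin{theorem}\label{ups}
For an SLP cost $G$, the following statements are equivalent:
\begin{enumerate}
\item for each prior $p$, $G(\cdot,p)=I_f$ for some $f$ that is differentiable at $\one$ and may depend on $p$;
\item $G$ is smoothly posterior separable at every prior;
\item $G=c_H$ for a differentiable sublinear $H$.
\end{enumerate}
Moreover, they hold whenever $G$ satisfies IIA at every prior.
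\end{theorem}
\begin{proof}
The last claim follows from Lemma \ref{iialem}. To see that (3) implies (1), take $f(x)=H(px)-H(p)$.

Assume (1) and fix $p$. Subtracting the tangent of $f$ at $\one$ leaves $I_f$ unchanged, so we may assume that $f\ge0$ and $f(x)=o(\|x-\one\|)$. Let $g(s)=\inf_{a>0}af(s/a)$. This function is convex and homogeneous, with $0\le g\le f$. Clearly $\sum_sg(s)\le G(\sigma,p)$, so $g$ is finite.

Take any positive numbers $a_k$. In the experiment $\epsilon\sigma\oplus(1-\epsilon)\one$, put weight $\epsilon a_k$ on the signal $\epsilon s^k$ and the remaining weight on the last signal. That signal then contributes $o(\epsilon)$, and \eqref{dil} gives
\[
\epsilon\,G(\sigma,p)\le\epsilon\sum_ka_kf(s^k/a_k)+o(\epsilon).
\]
Hence $G(\sigma,p)=\sum_sg(s)$. Since $0\le g\le f$, the function $g$ is differentiable at $\one$. This proves (2).

Assume (2), and let $h_p$ be a normalized representation at $p$. Fix priors $p,q$, and take $\xi\in\partial h_p(q)$ and $\eta\in\partial h_q(p)$. Lemma \ref{spread}, applied at $q$ to the experiment $(\epsilon y/q,\one-\epsilon y/q)$, gives
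\[
\epsilon h_p(y)+h_p(q-\epsilon y)-h_p(q)\le\epsilon h_q(y)+h_q(q-\epsilon y).
\]
The last term is $o(\epsilon)$, so $h_p(y)-\xi\cdot y\le h_q(y)$. Symmetrically, $h_q(y)-\eta\cdot y\le h_p(y)$. With $\zeta=\xi+\eta$, these inequalities read
\begin{equation}\label{sandwich}
0\le h_p(y)-h_q(y)+\eta\cdot y\le\zeta\cdot y\qquad\text{for all }y\in X.
\end{equation}
In particular, $\zeta\ge0$. Also $\zeta\cdot q\le h_p(q)$, because $\xi\cdot q=h_p(q)$ and $\eta\cdot q\le h_q(q)=0$.

Fix $(\sigma,x)$ and let $\Gamma(p)=c_{h_p}(\sigma,x)$. By \eqref{sandwich},
\[
|\Gamma(q)-\Gamma(p)|\le\zeta\cdot x\le\max_i(x_i/q_i)\,h_p(q).
\]
The right side is $o(\|q-p\|)$ as $q\to p$. So $\Gamma$ has zero derivative throughout $\Delta^\circ$, and is constant. Thus $c_{h_p}$ does not depend on $p$, and $G=c_H$ with $H=h_p$ for any fixed $p$.

For each $q$, the function $H-h_q$ satisfies $c_{H-h_q}=0$. It is therefore additive and continuous, hence linear. So $H$ is differentiable at $q$, which proves (3).
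\end{proof}

It remains to ask which UPS costs a prior-invariant technology can generate.

\begin{definition}
A \emph{matched Wald cost} is a cost of the form
\[
G(\sigma,x)=\sum_{\{i,j\}\in\mathcal M}\gamma_{ij}\big[x_i\KL(\sigma_i\|\sigma_j)+x_j\KL(\sigma_j\|\sigma_i)\big],
\]
where $\mathcal M$ is a possibly empty family of disjoint pairs of states, each pair has a weight $\gamma_{ij}>0$, and $\KL$ is the Kullback--Leibler divergence.
\end{definition}

This is the UPS cost with $H(x)=\sum_{\mathcal M}\gamma_{ij}(x_i-x_j)\log(x_i/x_j)$. Informally, the DM learns for free which pair contains the state, if any, and then samples sequentially within that pair.

\begin{theorem}\label{wald}
For a prior-invariant cost $C$, the following statements are equivalent:
\begin{enumerate}
\item $\Phi C$ satisfies IIA at every prior;
\item $\Phi C$ is uniformly posterior separable;
\item $\Phi C$ is a matched Wald cost.
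\end{enumerate}
Moreover, every matched Wald cost equals $\Phi C$ for some prior-invariant $C$.
\end{theorem}
\begin{proof}
See Appendix A.3.
\end{proof}

Differentiability cannot be dropped from statement (1) of Theorem \ref{ups}. The MLR cost is SLP and equals $I_f$ for $f(x)=1-\min_ix_i$. Being bounded and nonzero, it is not a matched Wald cost, so Theorem \ref{wald} shows that it is not UPS.

\section{Related Literature and Discussion}

The closest work is Bloedel and Zhong (2025), which builds on Zhong (2018). The notions of SLP and indirect cost, and the MLR cost, are theirs. They show that MLR is prior invariant and SLP, and Theorem \ref{main}(a) is the converse. They also compute the indirect cost exactly when it is UPS and the technology is locally quadratic. Proposition \ref{dual} covers every prior-invariant technology.

Two further results of theirs are extended here. They derive uniform posterior separability from SLP and a regularity condition on the derivative of the cost, whereas Theorem \ref{ups} derives it from a choice axiom. They also show that a strongly positive, locally quadratic UPS cost comes from a prior-invariant technology only if it is the two-state Wald cost of Morris and Strack (2019). Theorem \ref{wald} removes both hypotheses. Steps 3 and 4 of its proof follow their outline: the cost of small experiments cannot depend on the prior, and this conflicts with integrability when there are three or more states. Steps 1 and 2, and the menu argument in Step 3, replace their assumptions.

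Lemmas \ref{iialem} and \ref{uhp} adapt de Oliveira and Mensch (2025), who work with the menu preferences of de Oliveira et al.\ (2017) and do not consider sequential learning. Ignorance equivalents and learning-proof menus are studied by M\"uller-Itten, Armenter and Stangebye (2023). The formula in Proposition \ref{dual} is a dynamic programming duality. It has relatives in interactive source coding (Ma and Ishwar, 2013) and in weak optimal transport (Alibert, Bouchitt\'e and Champion, 2019).

Prior-invariant costs are studied by Denti, Marinacci and Rustichini (2022) and by Pomatto, Strack and Tamuz (2023). Costs built from the Hellinger transform appear in Bordoli and Iijima (2025), who credit the posterior-separable version to Baker. The functional form of $C_p$ is therefore not new. What Theorem \ref{main}(b) adds is that matching the exponents to the prior makes it learning-proof, and that no other smoothly posterior-separable cost does the same. Li and Liu (2026) derive the large-scale cost of producing information by sampling a single fixed experiment.

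Two questions remain. We have not classified the SLP $f$-informations for which $f$ has a kink at $\one$. And without IIA, we describe the indirect costs of prior-invariant technologies only through the formula in Proposition \ref{dual}.

\appendix
\section{Appendix}

\subsection{Proof of Proposition \ref{menus}}

Write $g=G(\cdot,p)$. If $F$ is irrelevant, then $\sum_s\phi_F(ps)\le g(\sigma)$ by definition. We construct an irrelevant menu that attains equality.

Let $\hat\sigma=(s^0,\dots,s^m)=\frac12\one\oplus\frac12\sigma$, with $s^0=\one/2$. The experiments with $m+1$ signals form a relatively open convex set $E$. A convex combination of two of them is a garbling of the corresponding mixture, so $g$ is convex on $E$ by (M) and \eqref{mix}. It thus has a subgradient at $\hat\sigma$. That is, there are acts $f^0,\dots,f^m$ such that
\begin{equation}\label{subgrad}
\sum_kf^k\cdot pt^k-g(\tau)\le\sum_kf^k\cdot ps^k-g(\hat\sigma)=:a\qquad\text{for all }\tau\in E.
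\end{equation}
Subtracting $f^0$ from every act preserves the inequality, so we may assume that $f^0=0$. The subtracted act plays the role of the ignorance equivalent. Let $F=\{f^0,\dots,f^m\}$.

Take any experiment $\rho$. In $\frac12\rho\oplus\frac12\hat\sigma$, merge each signal $r/2$ with a signal $s^k/2$ for which $f^k\cdot pr=\phi_F(pr)$. This yields some $\tau\in E$ with $g(\tau)\le\frac12g(\rho)+\frac12g(\hat\sigma)$. Substituting into \eqref{subgrad} gives $\sum_r\phi_F(pr)-g(\rho)\le a$. Hence $0\le V_F(p)\le a$.

On the other hand, $f^0=0$ and $g(\sigma)=2g(\hat\sigma)$ by \eqref{dil}. Therefore
\[
2a\le\sum_{s\in\sigma}\phi_F(ps)-g(\sigma)\le V_F(p)\le a.
\]
So $a=0$, the menu $F$ is irrelevant, and $\sum_s\phi_F(ps)=g(\sigma)$. \hfill$\square$

\subsection{Proof of Proposition \ref{dual}}

(1) The cost of each plan is linear in $x$, so $\Phi C$ is concave. Clearly $\Phi C\le C$, and $\Phi C$ satisfies (M).

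To check (S), take a plan whose outcome $(r^k)$ is garbled into $\sigma=(s^l)$ by a matrix $g$. For each $l$, take a plan for $\tau_{s^l}$, with cost $y\mapsto b^l\cdot y$. After $r^k$, draw $l$ with probability $g_{kl}$, which is an uninformative experiment, and then run plan $l$. The outcome is $\succeq\sigma*\tau$, and the additional cost is
\[
\sum_{k,l}g_{kl}\,b^l\cdot xr^k=\sum_lb^l\cdot xs^l.
\]
Taking infima proves (S). Finally, if $G\le C$ is SLP, then induction on the depth of a plan shows that its cost is at least the $G$-cost of its outcome. By (M), $G\le\Phi C$.

(2) Take a plan with outcome $\rho\succeq\sigma$. Summing $c_W\le C$ over its nodes shows that its cost is at least
\[
\sum_{r\in\rho}W(xr)-W(x)\ge\sum_{r\in\rho}\phi(xr)-W(x)\ge\sum_{s\in\sigma}\phi(xs)-W(x).
\]

(3) Taking $W=\phi=H$ in (2) gives the inequality $\ge$. For the converse, we may assume that $x$ is a prior $p$. Let $G=\Phi C$, let $F$ attain the maximum in Proposition \ref{menus}, and put $H=V_F$. This function is finite and homogeneous. It is convex, because $G$ is concave in $x$.

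By (S), $\sum_tV_F(yt)-G(\tau,y)\le V_F(y)$ for all $\tau$ and $y$. So $c_H\le G\le C$. Since $H\ge\phi_F$ and $H(p)=0$, we also have $c_H(\sigma,p)\ge G(\sigma,p)$. \hfill$\square$

\subsection{Proof of Theorem \ref{wald}}

For a block $B\subseteq\Omega$, let $x_B$ be the restriction of $x$ to $B$. For $v\in\R^n$ and small $\epsilon>0$, let $\sigma^v_\epsilon$ be the experiment with signals $(\one\pm\epsilon v)/2$.

\begin{lemma}\label{sep}
Let $H$ be sublinear, with $c_H\le C$. Suppose that $c_H(\sigma,\cdot)=0$ whenever all signals of $\sigma$ are constant on the blocks of a given partition. Then $H(x)=\sum_BH_B(x_B)$, where each $H_B$ is sublinear and $c_{H_B}(\sigma,y)\le|y|C(\sigma)$ for all $y\in\R^B_{++}$.
\end{lemma}
\begin{proof}
Let $a,a'\in X$ be constant on blocks. Applying the hypothesis at $x(a+a')$ to the signals $a/(a+a')$ and $a'/(a+a')$ shows that $a\mapsto H(xa)$ is additive. So $H(xa)=\sum_Ba_B\beta_B(x)$, where $a_B$ here denotes the value of $a$ on $B$, and
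\[
\beta_B(x)=\lim_{\epsilon\downarrow0}H(x_B,\epsilon x_{-B}).
\]
The limit of a proper convex function along a segment from an interior point of its domain equals its closure at the endpoint (Rockafellar, 1970, Theorem 7.5). Thus $\beta_B(x)=(\operatorname{cl}H)(x_B,0)$, which is a sublinear function $H_B$ of $x_B$ alone. Finally, $c_{H_B}(\sigma,x_B)\le c_H(\sigma,x)\le|x|C(\sigma)$, and we let $x_{-B}\to0$.
\end{proof}

\paragraph{(1) implies (2).} This follows from Theorem \ref{ups}.

\paragraph{(2) implies (3).} Suppose that $\Phi C=c_H$ with $H$ sublinear.

\medskip\noindent\emph{Step 1: $H$ is $C^2$.} Fix $v$. By Proposition \ref{dual}, the functions
\[
x\mapsto\frac{2c_H(\sigma^v_\epsilon,x)}{\epsilon^2}=\frac{H(x+\epsilon xv)+H(x-\epsilon xv)-2H(x)}{\epsilon^2}
\]
are nonnegative and concave. By Alexandrov's theorem, a convex function has a second-order expansion at almost every point. So these functions converge almost everywhere as $\epsilon\to0$. Finite concave functions that converge on a dense subset of an open convex set converge locally uniformly on it (Rockafellar, 1970, Theorem 10.8). The limit is therefore a continuous concave function $Q_v\ge0$.

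As distributions, the same functions converge to $\sum_{i,j}v_iv_jx_ix_j\partial_{ij}H$. By polarization, every distributional derivative $\partial_{ij}H$ is continuous. Hence $H$ is $C^2$, and $Q_v(x)=(xv)^\top D^2H(x)(xv)$.

\medskip\noindent\emph{Step 2: the costless directions form a partition.} A nonnegative concave function on $X$ that vanishes at one point vanishes everywhere. So the subspace $N=\{v:Q_v(x)=0\}$ does not depend on $x$. It contains $\one$, by homogeneity. For $v\in N$ we have $D^2H(x)(xv)=0$ for all $x$, so
\begin{equation}\label{flat}
\nabla H(xe^{tv})=\nabla H(x)\qquad\text{for all }x\in X,\ t\in\R.
\end{equation}
Consequently $H$ is linear on the convex cone generated by the vectors $e^{tv}$, $t\in\R$. This cone spans the space $S_v$ of vectors that are constant on the level sets of $v$. Let $y$ be a relative interior point of the cone. For $w\in S_v$ we have $yw\in S_v$, so $Q_w(y)=0$. Thus $S_v\subseteq N$.

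Partition $\Omega$ by placing $i$ and $j$ in the same block when $v_i=v_j$ for all $v\in N$. A generic $v\in N$ has exactly these blocks as its level sets. So $N$ consists of the vectors that are constant on blocks.

By \eqref{flat} and Euler's identity, $H(xa)=\nabla H(x)\cdot xa$ for $a\in N\cap X$. Lemma \ref{sep} therefore applies, and $H=\sum_BH_B$. Each $H_B$ is $C^2$, and its Hessian vanishes only in the radial direction.

\medskip\noindent\emph{Step 3: small experiments have a prior-invariant cost within each block.} Fix a block $B$ with at least two states, points $y,y'\in\R^B_{++}$ with $|y|=|y'|=1$, and $\eta>0$. Put $a=y'/y$ and
\[
J(z)=\frac{H_B(az)-\nabla H_B(y')\cdot az}{1+\eta}.
\]
Then $J$ is sublinear, with $J(y)=0$ and $\nabla J(y)=0$. By Step 2, it is positive off the ray through $y$. By Lemma \ref{sep},
\[
c_J(\sigma,z)\le|z|\,C(\sigma)\qquad\text{for }z\in U:=\{z:|az|<(1+\eta)|z|\}.
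\]
The open cone $U$ contains $y$. Within the simplex on $B$, take a small closed ball around $y$ that lies in $U$. The function $J$ has a positive minimum $\delta$ on its boundary. By convexity and homogeneity, $J(z)\ge\delta|z|$ outside $U$.

Define $W(x)=\min\{J(x_B),\delta|x_B|\}$. If $J(x_B)<\delta|x_B|$, then $x_B\in U$, and
\[
c_W(\sigma,x)\le c_J(\sigma,x_B)\le|x|\,C(\sigma).
\]
Otherwise $W$ touches its linear majorant $\delta|x_B|$ at $x$, so $c_W(\sigma,x)\le0$. Hence $c_W\le C$.

Let $v$ vanish outside $B$, and let $F$ consist of the two acts $\nabla J(y\pm\epsilon yv_B)$, extended by zero outside $B$. For small $\epsilon$, all their coordinates are at most $\delta$. They are also tangent to $J$, so $\phi_F\le W$. Apply part 2 of Proposition \ref{dual} at any $x$ with $x_B=y$, where $W(x)=0$:
\[
c_{H_B}(\sigma^v_\epsilon,y)=\Phi C(\sigma^v_\epsilon,x)\ge c_J(\sigma^v_\epsilon,y)=\frac{c_{H_B}(\sigma^v_\epsilon,y')}{1+\eta}.
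\]
Divide by $\epsilon^2$, let $\epsilon\to0$ and then $\eta\to0$, and exchange the roles of $y$ and $y'$. By polarization and homogeneity, there is a constant symmetric matrix $\kappa$ such that
\begin{equation}\label{hess}
\partial_{ij}H_B(y)=\kappa_{ij}\,\frac{|y|}{y_iy_j}\qquad\text{for all }y\in\R^B_{++}.
\end{equation}
By Step 2, $\kappa$ is positive semidefinite, and its kernel consists of the constant vectors.

\medskip\noindent\emph{Step 4: blocks have at most two states.} By \eqref{hess}, $H_B$ is smooth. For distinct $i,j,k\in B$, the identity $\partial_k\partial_{ij}H_B=\partial_j\partial_{ik}H_B$ reads $\kappa_{ij}y_k=\kappa_{ik}y_j$ for all $y$. This forces $\kappa_{ij}=0$. If $B$ had three or more states, $\kappa$ would be diagonal with $\kappa\one=0$, and hence zero. This contradicts the description of its kernel.

If $B=\{i,j\}$, then $\kappa_{ii}=\kappa_{jj}=-\kappa_{ij}=\gamma$ for some $\gamma>0$. By \eqref{hess}, $H_B$ differs from $\gamma(y_i-y_j)\log(y_i/y_j)$ by a linear function. On singleton blocks, $H_B$ is linear. So $c_H$ is a matched Wald cost.

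\paragraph{(3) implies (1).} Let $H=\sum_BH_B$ represent a matched Wald cost, where the blocks are the pairs and the unmatched states. Then $K_H=\prod_BK_{H_B}$. For a singleton, the factor is a half-line. For a pair, its support function is the closure of $H_B$, which is differentiable on $\R^2_{++}$ and infinite at every other nonzero point. So each supporting line meets the factor in a single point, and the factor is strictly convex. Lemma \ref{uhp} gives IIA.

\paragraph{Every matched Wald cost arises.} Let $c_H$ be a matched Wald cost. If $\mathcal M$ is empty, take $C=0$. Otherwise, let
\[
C(\sigma)=\max_{\{i,j\}\in\mathcal M}\gamma_{ij}\max\{\KL(\sigma_i\|\sigma_j),\KL(\sigma_j\|\sigma_i)\}.
\]
The pairs are disjoint, so $c_H\le C$. By part 3 of Proposition \ref{dual}, it suffices to show that $c_J\le c_H$ for every sublinear $J$ with $c_J\le C$.

The cost $C$ vanishes on experiments whose signals are constant on each pair. Lemma \ref{sep} therefore gives $J=\sum_BJ_B$, with $J_B$ linear on singletons. For a pair $B=\{i,j\}$, let $v$ be the $i$th coordinate vector, so that $C(\sigma^v_\epsilon)=\gamma_{ij}\epsilon^2/2+o(\epsilon^2)$. Put $u(r)=J_B(r,1)$ and $w(r)=H_B(r,1)=\gamma_{ij}(r-1)\log r$. The bound in Lemma \ref{sep} gives
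\[
\limsup_{\delta\to0}\frac{u(r+\delta)+u(r-\delta)-2u(r)}{\delta^2}\le\gamma_{ij}\,\frac{1+r}{r^2}=w''(r).
\]
By Schwarz's criterion, a continuous function whose upper symmetric second derivative is everywhere nonnegative is convex. So $w-u$ is convex, and $H_B-J_B$ is sublinear. Summing over blocks gives $c_J\le c_H$. \hfill$\square$

\end{document}
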